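\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\fb}{\textsc{fair-bias}}

\title{How Much Metricity Does Stochastic Online Matching Need?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider online minimum-cost perfect matching with $n$ fixed servers and $n$ i.i.d.\ requests. Gupta, Guruganesh, Peng and Wajc showed that the competitive ratio is small for metric costs and exponential for arbitrary costs. For metrics it is now known to be constant. Many natural costs, such as squared distances, lie between these two cases.

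We determine the optimal ratio for costs that satisfy the triangle inequality up to any fixed factor $\rho$. There is a sharp threshold: the ratio is $\Theta(1)$ for $\rho<2$, $\Theta(\log n)$ for $\rho=2$, and $\Theta(n^{(\log_2\rho-1)/2})$ for $\rho>2$. One algorithm, which knows neither $\rho$ nor the distribution, attains all three bounds. In the random-order model, by contrast, the ratio is polynomial for every $\rho>1$.

The main step is an inequality for empirical measures. In every metric space and for every $p>1$, dividing the sample size by $m$ increases the $p$-Wasserstein error by a factor of at most $O_p(\sqrt m)$.
\end{abstract}

\section{Introduction}

We are given a finite space $X$ with a cost function $c$, and $n$ servers located in $X$. Then $n$ requests arrive one at a time, drawn independently from a distribution $D$ on $X$. Each request $r$ must at once be assigned to an unused server $s$, at cost $c(r,s)$. An algorithm is $\alpha$-competitive if $\E[\ALG]\le\alpha\,\E[\OPT]$ on every instance, where $\OPT$ is the cost of the cheapest perfect matching of the realized requests.

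The problem has mostly been studied for metric costs. With adversarial requests the optimal deterministic ratio is $2n-1$ \cite{KP,KMV}. The best published randomized bounds are $\Omega(\log n)$ and $O(\log^2 n)$ \cite{MNP,BBGN}. In random order the ratio is $\Theta(\log n)$ \cite{Rag}. Gupta, Guruganesh, Peng and Wajc \cite{GGPW} introduced the i.i.d.\ model and proved that their algorithm \fb{} is $O((\log\log\log n)^2)$-competitive when $D$ is known. Harada \cite{Har} extended this guarantee to unknown $D$, and three recent papers obtained a constant ratio on all metrics \cite{FK,FMV,Const}.

Some assumption on $c$ is necessary: for arbitrary costs the ratio is exponential, even when $D$ is known \cite{GGPW}. But the triangle inequality excludes costs of real interest. Examples are the squared Euclidean distance, used to match customers to products by their features \cite{CKKZ}, and any power $d^p$ with $p>1$, which penalizes long trips more than proportionally. To our knowledge, no guarantee for general spaces and distributions was available for such costs.

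Call $c$ a \emph{$\rho$-metric}, for $\rho\ge1$, if it is symmetric and nonnegative, vanishes exactly on the diagonal, and satisfies
\[
c(x,z)\le\rho\,\bigl(c(x,y)+c(y,z)\bigr)\qquad\text{for all }x,y,z.
\]
The $p$-th power of a metric is a $2^{p-1}$-metric. Our main result gives the optimal ratio for every $\rho$.

\begin{thm}[Main Theorem]\label{thm:main}
Fix $\rho\ge1$ and let $p=1+\log_2\rho$. The optimal competitive ratio for online matching with $\rho$-metric costs and i.i.d.\ requests is
\[
\Theta(1)\ \text{ if }\rho<2,\qquad \Theta(\log n)\ \text{ if }\rho=2,\qquad \Theta(n^{p/2-1})\ \text{ if }\rho>2,
\]
where the constants depend only on $\rho$. The upper bounds are attained by one randomized polynomial-time algorithm that knows neither $D$ nor $\rho$. The lower bounds hold for known $D$ and the cost $|x-y|^p$ on the line.
\end{thm}

Thus the cost $d^p$ admits a constant ratio on all metrics $d$ exactly when $p<2$. Squared distances admit the ratio $O(\log n)$ in every dimension and for every distribution. For $\rho=1$ the theorem only recovers the known result of \cite{FK,FMV,Const}. The new part is the upper bound for all $\rho>1$.

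\medskip\noindent\textbf{Convergence of Empirical Measures.}
The upper bound rests on a statement with no online content. Let $\hat D_k$ be the empirical distribution of $k$ independent samples from $D$, and let $W_p$ be the $p$-Wasserstein distance.

\begin{thm}[Square-Root Law]\label{thm:sqrt}
For every $p>1$ there is a constant $C_p$ such that, for every finite metric space, every distribution $D$ on it, and all $1\le k\le n$,
\[
\E\,W_p^p(\hat D_k,D)\le C_p\,(n/k)^{p/2}\;\E\,W_p^p(\hat D_n,D).
\]
\end{thm}

In other words, there is no range of sample sizes over which the error falls faster than the parametric rate. The exponent is attained by the uniform distribution on a line.

\medskip\noindent\textbf{Random Order.}
Gupta et al.\ asked how the i.i.d.\ and random-order models compare, for matching and for other problems. On metrics the gap is logarithmic. For $1<\rho<2$ it is polynomial.

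\begin{thm}[Random Order]\label{thm:ro}
For every $\rho>1$, every algorithm for $\rho$-metric costs has competitive ratio $\Omega(n^{\log_2\rho})$ in the random-order model.
\end{thm}

\subsection{Our Techniques}

Up to a constant factor, a $\rho$-metric is the $p$-th power of a metric. As in \cite{GGPW}, the step of \fb{} with $k$ free servers costs no more than transporting $k$ random servers to the uniform distribution on all servers. So the task is to prove Theorem~\ref{thm:sqrt}.

For $p>1$, the optimum can replace one long move by a chain of short ones. Embeddings into hierarchical trees destroy such chains and lose a polynomial factor, even on the line. Moreover, the transport cost is no longer a norm of the discrepancy. We therefore compare small and large samples directly, in three steps.

First, a sample that is $m$ times smaller has relative fluctuations about $\sqrt m$ times larger. We show that shrinking a perturbation by a factor $\sqrt m$ shrinks its Wasserstein distance by at most $O(\sqrt m)$. If the shrunken fluctuations are bounded and are spread over groups of at least $m$ servers, convexity bounds their cost by $\E[\OPT]$.

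Second, we must pay for spreading each sample point over its group. We prove that the distance from a server to its $m$-th nearest server is, in $p$-th mean, at most $O(\sqrt m)$ times the length of an optimal edge. A maximal inequality gives this without the logarithmic loss of a random partition.

Third, the numbers of sample points in the groups are not bounded. We cap them at a constant and pass the overflow up a hierarchy of larger groups. Distances grow by a constant factor per level, while the overflow probability falls by any constant factor we choose.

\subsection{Further Related Work}

Stochastic matching in Euclidean space has been studied by Kanoria \cite{Kan}, Yang and Yu \cite{YY}, and Li, Vitercik and Yang \cite{LVY}. The closest work on non-metric costs is that of Chen, Kanoria, Kumar and Zhang \cite{CKKZ}. They also bound the online cost by a sum of empirical matching costs, and derive dimension-dependent regret rates for powers of the Euclidean distance. Our bounds are multiplicative and assume no geometry.

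Rates for $\E W_p^p(\hat D_n,D)$ are known under assumptions on dimension or moments \cite{AKT,FG,WB}. Theorem~\ref{thm:sqrt} instead compares two sample sizes for an arbitrary $D$. Relaxed triangle inequalities are a standard assumption in the study of the traveling salesman problem \cite{AB}.

\section{Our Algorithm}\label{sec:alg}

Every metric is also a $\sqrt2$-metric, so we assume from now on that $\rho>1$, that is, $p>1$. We write $A\lesssim B$ if $A\le C\,B$ for a constant $C$ that depends only on $p$.

We use Frink's lemma \cite{Fri}. It states that if a symmetric function $\delta\ge0$ vanishes exactly on the diagonal and satisfies $\delta(x,z)\le2\max\{\delta(x,y),\delta(y,z)\}$, then its shortest-path closure $d$ is a metric with $\delta/4\le d\le\delta$. Since $2\rho=2^p$, the lemma applies to $\delta=c^{1/p}$. We thus fix a metric $d$ with
\begin{equation}\label{eq:frink}
d^p\le c\le4^p\,d^p .
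\end{equation}
This metric is used only in the analysis.

\subsection{Notation}

Let $S$ be the set of servers. Servers at the same location are treated as distinct points at distance zero. For $A\subseteq S$, let $\one_A$ be the counting measure on $A$ and $U_A$ the uniform distribution on $A$. We put $\mu=U_S$ and $\one=\one_S=n\mu$.

For nonnegative measures $\alpha,\beta$ of equal mass, $T(\alpha,\beta)$ is the least cost of a transport plan between them under the cost $d^p$. We define $T_c$ in the same way for the cost $c$. Two standard facts are used throughout.
\begin{itemize}
\item $T$ is homogeneous of degree one and subadditive in the pair $(\alpha,\beta)$. Hence it is convex, and $T(\alpha+\gamma,\beta+\gamma)\le T(\alpha,\beta)$ for every $\gamma\ge0$.
\item $W=T^{1/p}$ satisfies the triangle inequality.
\end{itemize}
Let
\[
w_k(D)=\E\,T(\hat D_k,D)\qquad\text{and}\qquad \OPT_\mu=n\,w_n(\mu).
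\]
By integrality of bipartite matching, $\OPT_\mu$ is the expected optimum under the cost $d^p$ when requests are drawn from $\mu$. For a random variable $Z$, let $\|Z\|_p=(\E|Z|^p)^{1/p}$.

The next lemma is proved in Appendix~\ref{app}. Part (b) is the replacement principle of \cite{Hoe,GGPW}, and part (c) is the transshipment argument of \cite{GGPW}.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item[(a)] $w_k(D)$ is nonincreasing in $k$.
\item[(b)] A uniformly random $k$-subset $A\subseteq S$ can be coupled with $k$ independent samples $x_i\sim\mu$ so that $\E[\sum_i\delta_{x_i}\mid A]=\one_A$. In particular, $\E\,T(U_A,\mu)\le w_k(\mu)$.
\item[(c)] For all distributions $D,D',B$, we have $\|W(\hat D_k,B)\|_p\le W(D,D')+\|W(\hat D'_k,B)\|_p$. In particular, $w_k(D)^{1/p}\le w_k(D')^{1/p}+2W(D,D')$.
\end{enumerate}
\end{lem}

\subsection{Algorithm Description}

The algorithm first replaces each request by a uniformly random \emph{proxy} server, and then runs \fb{} on the proxies. For metric costs, the reduction of unknown distributions to \fb{} is due to Harada \cite{Har}. The exchangeability argument below is of the kind used by Kesselheim et al.\ \cite{KRTV}.

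\begin{algorithm}[h]
\caption{\fb{} with proxies}\label{alg}
\begin{algorithmic}[1]
\State $A\gets S$ \Comment{the free servers}
\For{$t=1,\dots,n$, on arrival of $r_t$}
\State compute a $c$-optimal plan $\gamma$ from the empirical distribution of $r_1,\dots,r_t$ to $\mu$
\State draw a proxy $u_t\in S$ with probability proportional to $\gamma(r_t,u_t)$
\State compute a $c$-optimal plan $\gamma'$ from $\mu$ to $U_A$
\State draw $s_t\in A$ with probability proportional to $\gamma'(u_t,s_t)$
\State match $r_t$ to $s_t$ and remove $s_t$ from $A$
\EndFor
\end{algorithmic}
\end{algorithm}

Each plan is chosen by a fixed rule from its two marginals. In particular, $\gamma$ does not depend on the order of $r_1,\dots,r_t$.

\begin{lem}[Structure Lemma]\label{lem:structure}
Algorithm~\ref{alg} satisfies
\[
\E[\ALG]\le\rho\,4^p\sum_{k=1}^n\bigl(\E\,T(\hat D_k,\mu)+w_k(\mu)\bigr).
\]
\end{lem}
\begin{proof}
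Condition on the multiset $\{r_1,\dots,r_t\}$, on $r_{t+1},\dots,r_n$ and on $u_{t+1},\dots,u_n$. The later proxies depend on the first $t$ requests only through their multiset. So $r_t$ is a uniformly random element of this multiset, and $(r_t,u_t)$ has law $\gamma$. This has two consequences. First, $\E\,c(r_t,u_t)=\E\,T_c(\hat D_t,\mu)$. Second, $u_t$ has law $\mu$ given the later proxies, so $u_1,\dots,u_n$ are independent and uniform.

The free set $A$ at step $t$ depends only on $u_1,\dots,u_{t-1}$ and on the earlier coins of line~6. Hence it is independent of $u_t$. Given $A$, the pair $(u_t,s_t)$ therefore has law $\gamma'$, and $s_t$ is uniform in $A$. By induction, $A$ is a uniformly random subset of size $n-t+1$, and $\E\,c(u_t,s_t)=\E\,T_c(\mu,U_A)$.

Finally, $c(r_t,s_t)\le\rho\,(c(r_t,u_t)+c(u_t,s_t))$. Apply \eqref{eq:frink} and Lemma~\ref{lem:basic}(b), and sum over $t$.
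\end{proof}

\section{Bounds for General Spaces}\label{sec:general}

The goal of this section is Theorem~\ref{thm:sqrt} in the case $D=\mu$. All measures are supported on $S$ until we deduce the main theorems in Section~\ref{sec:main}.

\begin{lem}[Sampling Lemma]\label{lem:sampling}
For $1\le k\le n$, we have $n\,w_k(\mu)\lesssim(n/k)^{p/2}\,\OPT_\mu$.
\end{lem}

\subsection{Dilution and Bounded Noise}

The first lemma is akin to Peyre's comparison of $W_2$ with a negative Sobolev norm \cite{Pey}.

\begin{lem}[Dilution]\label{lem:dilute}
If $\alpha,\beta\ge0$ have equal mass and $0<\e\le1$, then
\[
W(\alpha,\beta)\le\frac p\e\;W\bigl((1-\e)\beta+\e\alpha,\ \beta\bigr).
\]
\end{lem}
\begin{proof}
Let $\beta'=(1-\e)\beta+\e\alpha$ and $\lambda_i=(1-\e)^i$. The measures $\gamma_i=\lambda_i\beta+(1-\lambda_i)\alpha$ start at $\gamma_0=\beta$ and converge to $\alpha$. Also $\gamma_{i+1}=\lambda_i\beta'+(1-\lambda_i)\alpha$. Removing the common part gives $W(\gamma_i,\gamma_{i+1})\le\lambda_i^{1/p}\,W(\beta,\beta')$. Since $(1-\e)^{1/p}\le1-\e/p$, we have $\sum_{i\ge0}\lambda_i^{1/p}\le p/\e$.
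\end{proof}

For a signed measure $\nu$, let $\nu^\circ=\nu-\nu(S)\,\mu$, and define
\[
F(\nu)=\begin{cases}T(\one+\nu^\circ,\one)&\text{if }\one+\nu^\circ\ge0,\\ \infty&\text{otherwise.}\end{cases}
\]
The function $F$ is convex, $F(0)=0$, and adding a multiple of $\mu$ to $\nu$ does not change $F(\nu)$. Lemma~\ref{lem:dilute} gives
\begin{equation}\label{eq:dilute}
F(\nu)\le(p/\e)^p\,F(\e\nu)\qquad\text{whenever }F(\nu)<\infty\text{ and }0<\e\le1 .
\end{equation}

We also need a consequence of H\"older's inequality:
\begin{equation}\label{eq:moment}
\E|Z|\ge(\E Z^2)^{3/2}\big/(\E Z^4)^{1/2}.
\end{equation}

\begin{lem}[Bounded Noise]\label{lem:noise}
Let $\calP$ be a partition of $S$. Let $(Y_g)_{g\in\calP}$ be independent, with $\E Y_g=0$ and $|Y_g|\le\sqrt{|g|}/4$. Then $\E\,F\bigl(\sum_gY_gU_g\bigr)\le\OPT_\mu$.
\end{lem}
\begin{proof}
Let $\eta\in\{\pm1\}^S$ be uniformly random and let $A=\{x:\eta_x=1\}$. Then
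\[
\one+(\eta/2)^\circ=\one_A+(n-|A|)\,\mu .
\]
Condition on $|A|$. Take $n$ independent samples from $\mu$, and couple the first $|A|$ of them with $A$ as in Lemma~\ref{lem:basic}(b). The measure above is the conditional expectation of $n\hat\mu_n$ given $A$. By Jensen's inequality, $\E F(\eta/2)\le\OPT_\mu$.

Let $\sigma_g$ be the sign of $\sum_{x\in g}\eta_x$, with ties broken by a fair coin. Put $\kappa_g=\frac12\E|\sum_{x\in g}\eta_x|$. By \eqref{eq:moment}, $\kappa_g\ge\frac12\sqrt{|g|/3}\ge\sqrt{|g|}/4$. By symmetry, $\E[\eta/2\mid\sigma]=\sum_g\sigma_g\kappa_gU_g$. Hence $\E F(\sum_g\sigma_g\kappa_gU_g)\le\OPT_\mu$.

Finally, given $Y$, draw independent signs $\sigma'_g$ with means $Y_g/\kappa_g\in[-1,1]$. Unconditionally these signs are independent and uniform, like the $\sigma_g$. Since $\E[\sigma'_g\kappa_g\mid Y]=Y_g$, Jensen's inequality completes the proof.
\end{proof}

\subsection{Relating Neighborhood Radii to the Optimum}

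Let $R_M(x)$ be the distance from $x\in S$ to its $M$-th nearest server, counting $x$ itself. Let $B(x,a)=\{y\in S:d(x,y)<a\}$. For $h:S\to[0,\infty)$, define
\[
h^*(x)=\sup_{a>0}\ \frac1{|B(x,2a)|}\sum_{y\in B(x,a)}h(y).
\]
This is the modified maximal function of Nazarov, Treil and Volberg \cite{NTV}. It is bounded without any doubling assumption. We give the standard proof in Appendix~\ref{app}.

\begin{lem}\label{lem:maximal}
$\sum_xh^*(x)^p\lesssim\sum_xh(x)^p$.
\end{lem}

\begin{lem}[Radius Lemma]\label{lem:radius}
For $1\le M\le\lfloor n/2\rfloor+1$, we have $\sum_{x\in S}R_M(x)^p\lesssim M^{p/2}\,\OPT_\mu$.
\end{lem}
\begin{proof}
Draw $r_1,\dots,r_n$ from $\mu$ and take an optimal matching for the cost $d^p$. Let $\ell_i$ be the $d$-length of the edge at request $i$, and $\ell'(y)$ that of the edge at server $y$. Put
\[
h(y)=\E\,\ell'(y)+\frac1n\sum_{i=1}^n\E[\ell_i\mid r_i=y].
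\]
By Jensen's inequality, the $p$-th powers of each of the two terms sum over $y$ to at most $\OPT_\mu$. So $\sum_yh(y)^p\le2^p\,\OPT_\mu$. By Lemma~\ref{lem:maximal}, it suffices to show that $R_M(x)\le51\sqrt M\,h^*(x)$ for every $x$.

\emph{Choosing a scale.} Fix $x$ with $R_M(x)>0$. Let $Q$ be the maximum of $R/\sqrt{|B(x,R)|}$ over $0<R\le R_M(x)$. The maximum is attained because the balls are open; say it is attained at $R=4a$. Every ball in this range has at most $M-1\le n/2$ points, so $R_M(x)\le\sqrt M\,Q$. Comparing the radii $a$ and $4a$ gives
\begin{equation}\label{eq:doubling}
|B(x,a)|\ge|B(x,4a)|/16 .
\end{equation}

\emph{The imbalance at this scale.} Let $\phi(y)=\min\{a,(2a-d(x,y))^+\}$ and $Z=\sum_i\phi(r_i)-\sum_y\phi(y)$. The function $\phi$ is $1$-Lipschitz and vanishes outside $B(x,2a)$. So $|Z|$ is at most the total length of the matching edges that have an endpoint in this ball. Therefore
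\[
\E|Z|\le\sum_{y\in B(x,2a)}h(y).
\]
On the other hand, $\phi=a$ on $B(x,a)$, and $\phi=0$ on at least half of $S$. Hence the variance $v=\E Z^2$ is at least $a^2|B(x,a)|/2\ge a^2/2$. The variable $Z$ is a sum of independent centered terms bounded by $a$, so $\E Z^4\le3v^2+a^2v\le5v^2$. By \eqref{eq:moment} and \eqref{eq:doubling},
\[
\E|Z|\ge a\sqrt{\frac{|B(x,a)|}{10}}\ge\frac{a\sqrt{|B(x,4a)|}}{4\sqrt{10}}=\frac{Q\,|B(x,4a)|}{16\sqrt{10}} .
\]
Together, the last two displays give $Q\le16\sqrt{10}\,h^*(x)\le51\,h^*(x)$.
\end{proof}

\subsection{Balls and Bins with Overflow}

Fix $k$, and let $m=\lceil n/k\rceil\le2n/k$. We build a hierarchy of bins on $S$ by the usual filtering step of facility location \cite{CGTS}, whose proof is in Appendix~\ref{app}.

\begin{lem}\label{lem:gather}
Let $V$ be a family of at least $M$ points, with repetitions allowed. Let $a(v)$ be the distance from $v$ to its $M$-th nearest member of $V$, counting $v$. Then $V$ can be partitioned into groups of between $M$ and $2M-1$ members, each with a center, so that every $v$ is within distance $4a(v)$ of the center of its group.
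\end{lem}

Put $M_j=2m\cdot3^j$, and let $J$ be the least $j\ge0$ with $M_j>n/2$. The top partition $\calP_J$ has the single bin $S$, called the \emph{root}. If $J\ge1$, we obtain $\calP_0$ by applying Lemma~\ref{lem:gather} to $S$ with $M=m$. For $j+1<J$, we obtain $\calP_{j+1}$ by applying the lemma with $M=2$ to the centers of the bins of $\calP_j$, and merging the bins in each group. Each such merged bin has two or three children. Hence
\begin{equation}\label{eq:sizes}
m2^j\le|g|<M_j\le n/2\qquad\text{for all }g\in\calP_j\text{ with }j<J .
\end{equation}
In particular, $\calP_j$ has at least two bins, so the construction is well defined.

Let $g_j(x)$ be the bin of $\calP_j$ that contains $x$. The cost of spreading a unit mass at $x$ evenly over this bin is
\[
\Delta_j(x)=\frac1{|g_j(x)|}\sum_{y\in g_j(x)}d(x,y)^p .
\]

\begin{lem}\label{lem:spread}
For $0\le j\le J$, we have $\sum_x\Delta_j(x)\lesssim25^{pj}\,m^{p/2}\,\OPT_\mu$.
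\end{lem}
\begin{proof}
For $j<J$, let $z_j(x)$ be the center of $g_j(x)$, and let $K_j=4\cdot14^j$. We claim that
\[
d(x,z_j(x))\le K_j\,R_{M_j}(x).
\]
For $j=0$ this follows from Lemma~\ref{lem:gather}. For the inductive step, let $R=R_{M_j}(x)$. By \eqref{eq:sizes}, some $y\notin g_j(x)$ has $d(x,y)\le R$, and then $R_{M_j}(y)\le2R$. So $d(z_j(x),z_j(y))\le(3K_j+1)R$. By Lemma~\ref{lem:gather},
\[
d(x,z_{j+1}(x))\le K_jR+4(3K_j+1)R\le K_{j+1}R\le K_{j+1}R_{M_{j+1}}(x),
\]
which proves the claim.

Going through the centers gives $\sum_x\Delta_j(x)\le2^p\sum_xd(x,z_j(x))^p$. By the claim and Lemma~\ref{lem:radius}, this is $\lesssim K_j^pM_j^{p/2}\OPT_\mu$. The bound for $j<J$ follows because $14\sqrt3\le25$.

For $j=J$, let $M=\lfloor n/2\rfloor+1\le M_J$. Any two sets of $M$ servers intersect, so $d(x,y)\le R_M(x)+R_M(y)$ for all $x,y$. Thus $\sum_x\Delta_J(x)\le2^p\sum_xR_M(x)^p\lesssim M_J^{p/2}\OPT_\mu$.
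\end{proof}

Now place an independent Poisson number $\xi(x)$ of balls at each $x\in S$, with mean $q=k/(2n)$. Let $L$ be the least integer such that $\theta:=7e^{-L}\le25^{-p}/2$. Then $L\ge6$, and $L$ depends only on $p$.

Each ball enters its bin at level $0$. If a bin $g$ other than the root receives $I_g$ balls, it keeps $N_g=\min\{I_g,L\}$ of them, chosen by any fixed rule, and passes the rest to its parent. The root keeps all the balls it receives, and we denote their number by $N_S$. This resembles multilevel hashing \cite{BK}. Spreading every ball evenly over the bin that keeps it gives the measure
\[
\alpha=\sum_{j=0}^J\ \sum_{g\in\calP_j}N_g\,U_g ,
\]
which has the same mass as $\xi$.

\begin{lem}[Overflow Lemma]\label{lem:overflow}
$\E\,T(\xi,\alpha)\lesssim q\,m^{p/2}\,\OPT_\mu$.
\end{lem}
\begin{proof}
For $j<J$, let $\psi_j=\max_{g\in\calP_j}\E[e^{I_g}-1]$. We show that $\psi_j\le e^4\theta^j$. At level $0$, the variable $I_g$ is Poisson with mean at most $2mq\le2$, so $\psi_0\le e^{2(e-1)}\le e^4$. For the inductive step, note that $e^{(I-L)^+}-1\le e^{-L}(e^I-1)$ for $I\ge0$. A bin at level $j+1<J$ receives the independent overflows of at most three children. Since $e^{-L}\psi_j\le1$,
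\[
\psi_{j+1}\le(1+e^{-L}\psi_j)^3-1\le7e^{-L}\psi_j=\theta\,\psi_j .
\]
By Markov's inequality, every $g\in\calP_j$ with $j<J$ therefore has $\Pr[I_g\ge L]\le\psi_j/(e^L-1)\le\theta^j$.

A ball from $x$ is kept at level $j\ge1$ only if $I_g>L$ for $g=g_{j-1}(x)$. Adding one ball raises $I_g$ by at most one. Using the Poisson identity $\E[\xi(x)f(\xi)]=q\,\E f(\xi+\delta_x)$, the expected number of such balls is at most
\[
\E\bigl[\xi(x)\,;\ I_g>L\bigr]\le q\Pr[I_g\ge L]\le q\,\theta^{j-1}.
\]
The final bound also holds trivially for $j=0$. By Lemma~\ref{lem:spread},
\[
\E\,T(\xi,\alpha)\le q\sum_{j=0}^J\theta^{j-1}\sum_x\Delta_j(x)\lesssim q\,m^{p/2}\,\OPT_\mu\sum_{j\ge0}(25^p\theta)^j .
\]
The last sum is at most $2$.
\end{proof}

\subsection{Our Main Result}\label{sec:main}

\begin{proof}[Proof of Lemma~\ref{lem:sampling}]
Let $\ell=\xi(S)$, which is Poisson with mean $k/2$. Let $\calE$ be the event that $k/8\le\ell\le k$, and put $b=48Lk/n$. We bound $\E[F(\xi/b);\calE]$ from below and from above.

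\emph{Lower bound.} By the Poisson identity and Markov's inequality,
\[
\E[\ell\,;\ \ell\le k]=\tfrac k2\Pr[\ell\le k-1]\ge\tfrac k4 .
\]
Hence $\E[\ell;\calE]\ge k/8$, and so $\Pr[\calE]\ge1/8$.

On $\calE$, apply Lemma~\ref{lem:dilute} to the measures $n\xi/\ell$ and $\one$, with $\e=\ell/(bn)\in[\frac1{384L},1]$. The diluted measure is $\one+(\xi/b)^\circ$, so $n\,T(\xi/\ell,\mu)\lesssim F(\xi/b)$. Given $\ell$, the measure $\xi/\ell$ is distributed as $\hat\mu_\ell$. Also $w_\ell(\mu)\ge w_k(\mu)$ for $\ell\le k$, by Lemma~\ref{lem:basic}(a). Therefore
\begin{equation}\label{eq:lower}
n\,w_k(\mu)\lesssim\E[F(\xi/b);\calE].
\end{equation}

\emph{Upper bound.} For $j<J$, let $\nu_j=\sum_{g\in\calP_j}(N_g-\E N_g)\,U_g$. Up to a multiple of $\mu$,
\[
\xi=(\xi-\alpha)+(\E\alpha-q\one)+\sum_{j<J}\nu_j .
\]
The weights $\omega_j=2^{-j/2}/12$ sum to less than $1/3$. Since $F$ is convex and $F(0)=0$,
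\begin{equation}\label{eq:split}
F\Bigl(\frac\xi b\Bigr)\le\frac13F\Bigl(\frac{3(\xi-\alpha)}b\Bigr)+\frac13F\Bigl(\frac{3(\E\alpha-q\one)}b\Bigr)+\sum_{j<J}\omega_j\,F\Bigl(\frac{\nu_j}{\omega_jb}\Bigr).
\end{equation}

Consider the first term. On $\calE$, by \eqref{eq:sizes}, every $x$ satisfies
\[
\alpha(x)\le\sum_{j<J}\frac L{m2^j}+\frac kn\le\frac{(2L+1)k}n\le\frac b3 .
\]
So $\one-3\alpha/b$ is a nonnegative common part of $\one+3(\xi-\alpha)/b$ and $\one$. Removing it bounds the first term by $T(\xi,\alpha)/b$.

Since $q\le b/3$, the same argument bounds the second term by $T(\E\alpha,q\one)/b$. This is at most $\E\,T(\xi,\alpha)/b$, by convexity and $\E\xi=q\one$. As $q/b\le1$, Lemma~\ref{lem:overflow} shows that the first two terms contribute $\lesssim m^{p/2}\OPT_\mu$ in expectation on $\calE$.

For the remaining terms, write $\nu_j/(\omega_jb)=\sum_{g\in\calP_j}Y_gU_g$. The $Y_g$ are centered. They are independent because the bins of $\calP_j$ are disjoint. By \eqref{eq:sizes},
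\[
|Y_g|\le\frac L{\omega_jb}=\frac{2^{j/2}\,n}{4k}\le\frac{2^{j/2}\,m}4\le\sqrt m\cdot\frac{\sqrt{|g|}}4 .
\]
Since $|g|\ge m$, every entry of $\sum_gY_gU_g$ has absolute value at most $1/4$, so $F$ is finite there. Apply \eqref{eq:dilute} with $\e=1/\sqrt m$, and then Lemma~\ref{lem:noise}:
\[
\E\,F\Bigl(\frac{\nu_j}{\omega_jb}\Bigr)\le p^p\,m^{p/2}\;\E\,F\Bigl(\sum_g\frac{Y_g}{\sqrt m}\,U_g\Bigr)\le p^p\,m^{p/2}\,\OPT_\mu .
\]
Thus \eqref{eq:split} gives $\E[F(\xi/b);\calE]\lesssim m^{p/2}\OPT_\mu$. The lemma follows from \eqref{eq:lower} and $m\le2n/k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
Let $S$ consist of $n$ independent samples from $D$, so that $\E\,T(\mu,D)=w_n(D)$. For each fixed $S$, Lemma~\ref{lem:basic}(c) and Lemma~\ref{lem:sampling} give
\[
w_k(D)\lesssim w_k(\mu)+T(\mu,D)\lesssim(n/k)^{p/2}\,w_n(\mu)+T(\mu,D)\lesssim(n/k)^{p/2}\bigl(w_n(D)+T(\mu,D)\bigr).
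\]
Now take the expectation over $S$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
By \eqref{eq:frink}, $\E[\OPT]\ge n\,\E\,T(\hat D_n,\mu)$. By convexity, $\E\,T(\hat D_n,\mu)\ge T(D,\mu)$. Applying Lemma~\ref{lem:basic}(c) once in each direction, with $B=\mu$, gives
\[
\OPT_\mu\le2^p\,\E[\OPT]\qquad\text{and}\qquad\E\,T(\hat D_k,\mu)\lesssim T(D,\mu)+w_k(\mu).
\]
Lemmas~\ref{lem:structure} and~\ref{lem:sampling} now yield
\[
\E[\ALG]\lesssim n\,T(D,\mu)+\sum_{k=1}^nw_k(\mu)\lesssim H_p(n)\,\E[\OPT],\qquad\text{where }\ H_p(n)=\frac1n\sum_{k=1}^n\Bigl(\frac nk\Bigr)^{p/2}\ge1 .
\]
The quantity $H_p(n)$ is $\Theta(1)$ for $p<2$, $\Theta(\log n)$ for $p=2$, and $\Theta(n^{p/2-1})$ for $p>2$.
\end{proof}

\section{Simple Lower Bounds on the Line}

In this section the servers are at $1,\dots,n$, with $n\ge2$, and $c(x,y)=|x-y|^p$. Both arguments are elementary. The first shows that the line is the hardest space up to a constant factor, and completes the proof of Theorem~\ref{thm:main}.

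\begin{thm}
If $D$ is uniform on the servers, every online algorithm has $\E[\ALG]\gtrsim H_p(n)\,\E[\OPT]$.
\end{thm}
\begin{proof}
Match the $i$-th smallest request $r_{(i)}$ to server $i$. Hoeffding's inequality gives $\Pr[|r_{(i)}-i|\ge u]\le2e^{-2u^2/n}$ for every integer $u\ge1$. Hence $\E[\OPT]\lesssim n^{1+p/2}$.

Let $\zeta_t=r_t-(n+1)/2$. Its variance is $(n^2-1)/12\ge n^2/16$. Put
\[
a_t=(n-t+1)^{-p/2},\qquad \Sigma=\sum_{t=1}^na_t,\qquad Z_t=\sum_{i\le t}a_i\zeta_i .
\]
Every server is used exactly once, so $\sum_t(r_t-s_t)=\sum_t\zeta_t$. The requests after step $t$ are independent of $r_t-s_t$. With $p'=p/(p-1)$, H\"older's inequality gives
\[
\frac{n^2}{16}\,\Sigma\le\E\Bigl[Z_n\sum_t(r_t-s_t)\Bigr]=\sum_t\E\bigl[Z_t\,(r_t-s_t)\bigr]\le\E[\ALG]^{1/p}\Bigl(\sum_t\E|Z_t|^{p'}\Bigr)^{1/p'}.
\]
We have $\sum_{i\le t}a_i^2\lesssim(n-t+1)^{1-p}$ and $|\zeta_i|\le n$. So Hoeffding's inequality gives
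\[
\E|Z_t|^{p'}\lesssim n^{p'}(n-t+1)^{(1-p)p'/2}=n^{p'}a_t .
\]
It follows that $n^2\Sigma\lesssim\E[\ALG]^{1/p}\,n\,\Sigma^{1/p'}$. Equivalently, $\E[\ALG]\gtrsim n^p\Sigma=n^{1+p/2}H_p(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ro}]
Choose $z\in\{1,\dots,n\}$ uniformly, and present the requests $\{0,\dots,n\}\setminus\{z\}$ in random order. Moving each request below $z$ one step to the right shows that $\OPT\le n$.

With probability at least $1/2$, the last request is not $0$. In that case, before the last step, exactly two points $u,v\in\{1,\dots,n\}$ have not been requested. They form a uniformly random pair, and each is equally likely to be the last request. Only one server is free, so the conditional expected cost of the last step is at least $(|u-v|/2)^p$. Since $\E|u-v|=(n+1)/3$, we get $\E[\ALG]\ge\frac12(n/6)^p$. So for some $z$ the ratio is $\Omega(n^{p-1})$.
\end{proof}

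\section{Open Questions}

For $\rho\ge2$ our algorithm is optimal in the worst case, but it might not be optimal on every instance. Is it always within a constant factor of the best online algorithm for the given space and distribution?

We have not optimized the constants in Theorem~\ref{thm:sqrt}, and those of our proof diverge as $p\to1$. It would be good to know the best constant, and whether the sequence $n^{p/2}\,\E W_p^p(\hat D_n,D)$ is in fact nondecreasing.

Finally, our methods rely on i.i.d.\ requests. They do not resolve the conjecture that an $O(\log n)$-competitive algorithm exists for adversarial requests on general metrics.

\appendix
\section{Deferred Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(a) The measure $\hat D_{k+1}$ is the average of the $k+1$ empirical distributions obtained by omitting one sample. Apply convexity.

(b) Draw $x_1,\dots,x_k$, and let $A$ be a uniformly random $k$-set containing them. By symmetry, $A$ is uniform, and given $A$ each of its elements has expected multiplicity one. The inequality follows by Jensen's inequality.

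(c) Draw $k$ independent pairs from an optimal plan between $D$ and $D'$. This couples $\hat D_k$ and $\hat D'_k$ with $\E\,T(\hat D_k,\hat D'_k)\le T(D,D')$. The triangle inequality and Minkowski's inequality give the first bound. For the second, take $B=D$ and use $W(\hat D'_k,D)\le W(\hat D'_k,D')+W(D',D)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:maximal}]
Fix $\tau>0$, and let $h_\tau$ equal $h$ where $h>\tau/2$ and zero elsewhere. Every $x$ with $h^*(x)>\tau$ has a radius $a_x$ such that
\[
\sum_{y\in B(x,a_x)}h_\tau(y)>\frac\tau2\,|B(x,2a_x)| .
\]
Scan these balls by nonincreasing radius, keeping each one that is disjoint from those already kept. Every such $x$ lies in the double of a kept ball. So $|\{h^*>\tau\}|\le\frac2\tau\sum_yh_\tau(y)$, and
\[
\sum_xh^*(x)^p=\int_0^\infty p\,\tau^{p-1}\,|\{h^*>\tau\}|\,d\tau\le2p\sum_yh(y)\int_0^{2h(y)}\tau^{p-2}\,d\tau=\frac{2^p\,p}{p-1}\sum_yh(y)^p.\qedhere
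\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gather}]
Scan $V$ by nondecreasing $a(v)$. Make $v$ a leader if no earlier leader is within distance $4a(v)$. Then assign each member to a nearest leader, which is within distance $4a(v)$.

Distinct leaders $u,u'$ satisfy $d(u,u')>4\max\{a(u),a(u')\}$. So every member within distance $a(u)$ of a leader $u$ is assigned to $u$, and there are at least $M$ such members. Split the members assigned to $u$ into groups of between $M$ and $2M-1$ members, all with center $u$.
\end{proof}

\end{document}
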